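# The Nonlinear Schrödinger Equation in the Finite Line: Stability of Solitons Through Infinitely Many Collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

The focusing cubic nonlinear Schrödinger (NLS) equation is studied analytically in an interval of length $\ell$, with an arbitrary homogeneous Dirichlet, Neumann or Robin condition at each end. It is proved that a solution which starts within $L^2$ distance $\delta$ of a truncated $N$-soliton remains, for all time, within $C(\delta+e^{-c\ell})$ of a sum of two exact quarterplane multisolitons, one for each boundary. It follows these exact solutions during time windows of length proportional to $\ell$. The constants depend neither on $\ell$ nor on the number of collisions, and multiple eigenvalues and boundary-bound solitons are allowed. For one truncated moving soliton, it is shown that the solution recurs with an explicit period and leaves no hump at either boundary, up to errors which are exponentially small in $\ell$ uniformly in time.

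## 1. Introduction

The NLS equation governs the envelopes of weakly nonlinear waves in optics, fluids and plasmas. In the infinite line it is integrable, and its solitons collide elastically [1]. Ramos and Villatoro [2] examined what happens in a finite line. They found numerically that a truncated soliton survives of the order of ten collisions with each boundary, and that its motion is recurrent. For Robin conditions they observed a delay at one boundary which is compensated at the other, and a residual hump whose dynamics depended on the mesh.

Three lines of analytical work bear on these observations. The first concerns the quarterplane. The inverse scattering transform was adapted to it by Ablowitz and Segur [3], Fokas [4], Bikbaev and Tarasov [5], and Its and Shepelsky [6]. Reflected and boundary-bound solitons, and the shift caused by a reflection, were obtained by Biondini and Hwang [7], Biondini and Bui [8], and Zhang [9]. Deift and Park [10] and Lee and Lenells [11] derived long-time asymptotics for data in weighted spaces. In these problems the radiation escapes to infinity, and a moving soliton is reflected once.

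The second line concerns stability in the infinite line. Mizumachi and Pelinovsky [12] and Contreras and Pelinovsky [13] used Bäcklund transformations to prove $L^2$ stability results. Koch and Tataru [14] proved that multisolitons are stable for all time, with a bound which is linear in the perturbation and uniform as eigenvalues coalesce.

The third line concerns bounded domains. Sklyanin [15] found the invariants of the Robin problem, Bikbaev and Its [16] constructed finite-gap solutions, and Fokas and Its [17] gave a Riemann–Hilbert formulation. Standing ground states are known to be orbitally stable in various settings, e.g., [18]. To my knowledge, no earlier result shows that moving solitons or multisolitons survive indefinitely between two boundaries. The radiation returns infinitely often, there is no conserved transmission coefficient, and a transformation which removes a soliton does not in general respect both boundary conditions.

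In this paper, such a result is proved for all $N$ and all Robin parameters, uniformly in the length of the interval (Theorem 7). The idea of removing the solitons and measuring the remaining mass is taken from [12,14]. Three steps are added to it: an inequality in the quarterplane which respects the Robin condition, an approximate factorization of Sklyanin's invariant at a cut which is chosen anew at each time, and an estimate for the motion of the solitons which uses only the $L^2$ norm.

Section 2 formulates the problem, and Section 3 describes the transformation used in the proofs. Section 4 treats the quarterplane. Section 5 contains the main theorem and its consequences for the recurrence, the delay and the hump.

## 2. Formulation of the Problem

The problem considered is
$$iu_t+u_{xx}+2|u|^2u=0,\qquad 0<x<\ell,\quad t\in\mathbb R, \tag{1}$$
$$u_x(0,t)=2a\,u(0,t),\qquad u_x(\ell,t)=-2b\,u(\ell,t), \tag{2}$$
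where $a,b\in\mathbb R\cup\{\infty\}$. The values $0$ and $\infty$ give the Neumann and Dirichlet conditions. A boundary with a negative parameter is called attractive. We write $\alpha=|a|$ and $a_-=\max(-a,0)$. After a scaling of the amplitude, the condition $u+\gamma u_x=0$ at $x=\pm L$ used in [2] corresponds to $\ell=2L$ and $b=-a=1/(2\gamma)$.

The data belong to the energy space, i.e., to $H^1(0,\ell)$ with zero values at Dirichlet ends. This space is an algebra on which the linear group acts. The usual contraction and energy arguments therefore give a unique global solution, which conserves its mass and depends continuously on the data. Data in $H^2$ which satisfy Eq. (2) are dense and give solutions in $C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$, here called regular.

Equation (1) is the compatibility condition of $\psi_x=U\psi$ and $\psi_t=V\psi$, where
$$U=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix},\qquad V=2\lambda U+i\begin{pmatrix}|u|^2&u_x\\ \bar u_x&-|u|^2\end{pmatrix}. \tag{3}$$
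A solution of both linear equations is called a joint solution.

Let $\sigma_1,\sigma_3$ be the Pauli matrices and $f^\sharp(\lambda)=\overline{f(-\bar\lambda)}$. Put $\hat\psi=\sigma_1\psi^\sharp$ for vectors and $\hat X=\sigma_1X^\sharp\sigma_1$ for matrices. Then $\hat U=-U$, and $\hat V$ is $V$ with $u_x$ replaced by $-u_x$. The left boundary condition is equivalent to Sklyanin's relation
$$K_aV=\hat VK_a\ \text{ at }x=0,\qquad K_a=\lambda-ia\sigma_3,\quad K_\infty=-i\sigma_3. \tag{4}$$
We set $\beta_a=(K_a)_{11}/(K_a)_{22}$, so that $\beta_a^\sharp=\beta_a$.

The parameters $a,b$, an integer $n_0$ and a compact set $Z\subset\mathbb C_+$ are fixed. Choose discs centred on the imaginary axis with $Z\subset\Omega'\Subset\Omega\Subset\mathbb C_+$, and let $\eta_0=\min_{\bar\Omega}\operatorname{Im}\lambda$. The letter $P$ denotes a monic polynomial of degree $n\le n_0$ with zeros in $\Omega'$. It is called symmetric if $P^\sharp=(-1)^nP$. Polynomials are compared through their coefficients. Estimates are uniform for $\lambda\in\bar\Omega$, and the positive constants $C,c$ depend only on the fixed quantities.

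The following form of Rouché's theorem will be used. Let $f,g$ be holomorphic on $\bar\Omega$, with $|g|\ge c$ and $|f-g|\le\theta\ll1$ on $\partial\Omega$. Then the monic polynomials of their zeros in $\Omega$ have the same degree and differ by $O(\theta)$. Indeed, the $k$-th power sums of the zeros differ by $-\frac{k}{2\pi i}\oint\lambda^{k-1}\log(f/g)\,d\lambda$.

For $w\in L^2$, extended by zero, let $m_w(x)=\int e^{-\eta_0|x-z|}|w(z)|\,dz$. Then $\|m_w\|_2+\|m_w\|_\infty\le C\|w\|_2$. The Jost solution $\varphi=e^{i\lambda x}j$ for a potential $w\in L^2(0,\infty)$ is defined by
$$j_1(x)=-\int_x^\infty e^{2i\lambda(z-x)}wj_2\,dz,\qquad j_2(x)=1+\int_x^\infty\bar wj_1\,dz. \tag{5}$$
The $k$-th iterate for $j_2$ is bounded by $(\int|w|m_w)^k/k!$, and a similar bound holds when $w$ and $\bar w$ are treated as independent. Hence $j$ is a smooth function of $w\in L^2$, with derivatives bounded on bounded sets. Since $\partial_x|j|^2=4\operatorname{Im}\lambda\,|j_1|^2$,
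$$|j|\le1,\qquad |j_1|\le m_w,\qquad |j_2(x)-1|\le C\|w\|^2_{L^2(x,\infty)}. \tag{6}$$
The spectral function of the Robin quarterplane problem (cf. [6,11]) is
$$A_w(\lambda)=\det(\hat\varphi,K_a\varphi)\big|_{x=0}=\big[(K_a)_{22}\varphi_2^\sharp\varphi_2-(K_a)_{11}\varphi_1^\sharp\varphi_1\big]_{x=0}. \tag{7}$$
Since $A_w^\sharp=-A_w$, the polynomial of its zeros in $\Omega$ is symmetric.

## 3. Transformation Used in the Proofs

In this section, the Darboux transformation is written in a form which does not distinguish between simple and multiple eigenvalues. The transformation is classical. Equation (13) below is Livšic's characteristic function, which was used for dressing by Sakhnovich [19].

Let $P=\prod(\lambda-\lambda_k)$, $\bar P=\prod(\lambda-\bar\lambda_k)$ and $H(P)=\sum\operatorname{Im}\lambda_k$. Let $D=-i\,d/ds$, where $s>0$ is an auxiliary variable, and let $E\subset L^2(0,\infty)$ be the $n$-dimensional space of solutions of $P(D)f=0$. A *soliton space* is a $D$-invariant subspace $W\subset E\oplus E$ on which $D$ has characteristic polynomial $P$.

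Take an orthonormal basis of $W$. Let $\Lambda$ be the matrix of $D$, and let $\Psi$ be the $2\times n$ matrix of the values of the basis at $s=0$. Integration by parts gives $\Lambda-\Lambda^*=i\Psi^*\Psi$. We define
$$M(W)=\Psi\Psi^*,\qquad F(W)=2M_{12},\qquad\text{so that }\operatorname{tr}M=2H(P). \tag{8}$$
The same identity for $E$, in an orthonormal basis which makes $D$ triangular, shows that $\|D\|\le C$ on $E$. Cramer's rule and Cauchy's formula then give
$$\|g(D)\|\le C\sup\nolimits_{\bar\Omega}|g| \tag{9}$$
for holomorphic $g$. If the zeros are simple, $W$ is spanned by functions $\psi_ke^{i\lambda_ks}$ with $\psi_k\in\mathbb C^2$, and
$$M=\sum_{j,k}\psi_j(G^{-1})_{jk}\psi_k^*,\qquad G_{jk}=\frac{i\,\psi_j^*\psi_k}{\lambda_k-\bar\lambda_j}. \tag{10}$$

A matrix polynomial is called quaternionic if its coefficients have the form $\left(\begin{smallmatrix}p&q\\-\bar q&\bar p\end{smallmatrix}\right)$, as do those of $U$, $V$ and $K_a$. A family of soliton spaces *moves with $u$* if it equals $\Phi(x,D)W_0$, where $\Phi$ is a fundamental solution of $\psi_x=U\psi$ which is holomorphic in $\lambda$. When time is present, $\Phi$ is required to be a joint solution.

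**Lemma 1.** *(a) Soliton spaces correspond bijectively to monic quaternionic polynomials $B$ with $\det B=P\bar P$, the space $W$ being that of the square-integrable solutions of $B(D)f=0$. Every quaternionic polynomial which annihilates $W$ is a left multiple of $B$, and*
$$B=\lambda^n+B_1\lambda^{n-1}+B_2\lambda^{n-2}+\cdots,\qquad B_1=-\sum\bar\lambda_k-iM. \tag{11}$$

*(b) If $W$ moves with $u$, then $B$ maps solutions of the linear equations for $u$ to solutions for $\tilde u$, where*
$$\tilde u=u+F(W),\qquad |\tilde u|^2=|u|^2+2\partial_xM_{11}. \tag{12}$$
*In particular, regular solutions of Eq. (1) are mapped to solutions. The space $W^\dagger$ corresponding to $\operatorname{adj}B$ moves with $\tilde u$, and $M(W^\dagger)=\operatorname{adj}M(W)$. Hence $u=\tilde u+F(W^\dagger)$.*

*Proof.* Put
$$B=\bar P\,\Theta,\qquad \Theta=I-i\Psi(\lambda-\Lambda^*)^{-1}\Psi^*. \tag{13}$$
Then $\Theta\Psi=\Psi(\lambda-\Lambda^*)^{-1}(\lambda-\Lambda)$ and $\det\Theta=P/\bar P$. The first identity shows that $\Theta$ is unitary for real $\lambda$. Thus $B/|P|\in SU(2)$ on the real axis, and $B$ is quaternionic. It also shows that $B\Psi(\lambda-\Lambda)^{-1}$ has no poles, which means that $B(D)$ annihilates the basis $\Psi e^{i\Lambda s}$. Expansion at infinity gives Eq. (11).

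A nonzero quaternionic polynomial of degree $k$ has an invertible leading coefficient and a real determinant of degree $2k$. The dimension of its square-integrable kernel is the number of zeros of that determinant in $\mathbb C_+$, which is at most $k$. The rest of (a) follows by division by $B$ with remainder.

If $W$ moves with $u$, then $B_x+BU$ annihilates $W$. Hence $B_x+BU=\tilde UB$ with $\tilde U$ of degree one. Write $U=-i\lambda\sigma_3+U_0$. The coefficients of $\lambda^n$ and $\lambda^{n-1}$ give $\tilde U_0=U_0+[\sigma_3,M]$ and
$$\partial_xB_1+B_1U_0-\tilde U_0B_1+i[\sigma_3,B_2]=0. \tag{14}$$
The first relation and the $(1,1)$ entry of the second are Eq. (12).

Likewise, $B_t+BV=\tilde VB$ with $\tilde V$ polynomial. Expansion at infinity gives $\tilde V=2\lambda\tilde U+(V-2\lambda U)+2iM_x$, which by Eq. (12) is the matrix (3) for $\tilde u$. The last assertions follow from $\operatorname{adj}B=P\bar PB^{-1}$ and Eq. (11). ∎

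The multisolitons of the infinite line are the functions $F(W_0(x,t))$, where
$$W_0(x,t)=e^{-i(xD+2tD^2)\sigma_3}W_0. \tag{15}$$
Let $\Pi(W)$ be the orthogonal projection of $E\oplus E$ onto $W$, and let $\tau(W)$ be the norm of its off-diagonal block. If $\epsilon_1,\epsilon_2\in E\oplus E$ represent evaluation of the two components at $s=0$, then $M_{jk}=\langle\Pi\epsilon_k,\epsilon_j\rangle$ and $\|\epsilon_k\|^2=2H(P)$. In particular, $|F|\le C\tau$.

**Lemma 2.** *For operators $g$ on $E\oplus E$ which are close to $I$,*
$$\|\Pi(gW)-\Pi(W)\|\le C\|g-I\|,\qquad |F(gW)-F(W)|\le C\|g-I\|\,\tau(W), \tag{16}$$
*where the second estimate requires $g$ to be block diagonal. For each $W_0$ and $t$, there are at most $n$ points $x_k$, called centres, such that*
$$\tau(W_0(x,t))\le C\sum\nolimits_ke^{-c|x-x_k|}. \tag{17}$$

*Proof.* Write $g=e^Y$. Along $e^{\theta Y}W$, $0\le\theta\le1$, the projection satisfies $\Pi'=(I-\Pi)Y\Pi+\Pi Y^*(I-\Pi)$. This gives the first estimate. If $Y$ is block diagonal, the off-diagonal block of $\Pi'$ is bounded by $C\|Y\|\tau$, and Gronwall's inequality gives the second.

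Let $r_k(x)\in[0,\infty]$ be the $n$ min-max values of $\|f_1\|^2/\|f_2\|^2$ on $W_0(x,t)$. The compression to this space of the projection onto $E\oplus0$ has eigenvalues $r_k/(1+r_k)$. Therefore $\tau^2=\max_kr_k/(1+r_k)^2$. By Eq. (9), $\|e^{ixD}\|\le Ce^{-\eta_0x}$ for $x\ge0$, so that
$$r_k(x')\ge c\,e^{4\eta_0(x'-x)}r_k(x),\qquad x'\ge x.$$
Each $r_k$ is identically $0$, identically $\infty$, or positive, finite and continuous. In the last case, choose $x_k$ with $r_k(x_k)=1$. Equation (17) follows. ∎

## 4. The NLS Equation in the Quarterplane

### 4.1 The Method of Images

In this section, the multisolitons which satisfy the boundary condition at $x=0$ are constructed. For simple eigenvalues they are those of [5,7–9], and the argument extends the boundary dressing of [9].

Let $P$ be symmetric, so that $E$ is closed under complex conjugation. The image of $W$ is $\hat W=\{(\bar f_2,\bar f_1):f\in W\}$, and its polynomial is
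$$\check B=(-1)^n\hat B=(-1)^n\sigma_3B(-\lambda)\sigma_3.$$

**Lemma 3.** *Let $W$ move with $u$, and let $K_a(D)W\subset\hat W$ at $x=0$. If $a$ is finite and $a'=(-1)^na$, then at $x=0$*
$$\check BK_a=K_{a'}B,\qquad 2M_{11}=2H(P)+a-a', \tag{18}$$
*and, if $u$ is $C^1$,*
$$\tilde u_x-2a'\tilde u=u_x-2au. \tag{19}$$
*If $a=\infty$, then $n$ is even, $\tilde u=u$ at $x=0$, and Eq. (18) holds with $a'=\infty$ and $a-a'$ read as zero. In all cases, $K_{a'}(D)W^\dagger\subset\widehat{W^\dagger}$ at $x=0$.*

*Proof.* Since $\check BK_a$ annihilates $W$, it equals $K'B$ for some polynomial $K'$. By symmetry, $B_1=i(H(P)-M)$.

Let $a$ be finite. The coefficient of $\lambda^n$ gives $K'=K_{a'}$ with $a'=a+2H(P)-2M_{11}$. Evaluation at $\lambda=0$, where $B$ is invertible, gives $a'=(-1)^na$. The coefficient of $\lambda^{n-1}$ gives $4(B_2)_{12}=(a+a')(\tilde u-u)$. The $(1,2)$ entry of Eq. (14) reads
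$$(\tilde u-u)_x=(a'-a)(u+\tilde u)+4(B_2)_{12},$$
and Eq. (19) follows.

For $a=\infty$, the two leading coefficients give $K'=K_\infty$ and $B_1=0$, and $\lambda=0$ gives $(-1)^n=1$. The last assertion follows from $K_a\operatorname{adj}B=(\operatorname{adj}\check B)K_{a'}$. ∎

A symmetric $P$ is called *admissible* for $a$ if its degree is odd when $a<0$ and even when $0<a\le\infty$. There is no restriction when $a=0$. A *wall soliton* for $a$, with admissible polynomial $P$, is a function
$$Q(x,t)=F(W_0(x,t)),\qquad W_0=\{(f,p(D)f):f\in E\},\qquad pp^\sharp\equiv\beta_\alpha\pmod P, \tag{20}$$
where $p$ is a polynomial. Pairs of zeros $\lambda_k,-\bar\lambda_k$ represent a soliton and its image, and imaginary zeros represent solitons at rest. The zero function is a wall soliton, with $P=1$ if $a\ge0$, and with $P=\lambda-i\alpha$, $p=0$ if $a<0$.

The congruence in Eq. (20) is equivalent to $K_\alpha(D)W_0\subset\hat W_0$, and this inclusion persists for $W_0(0,t)$. Lemma 3, with $u=0$ and parameter $\alpha$, shows that $Q$ satisfies the left condition (2) at all times.

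As $x\to\infty$, $W_0(x,t)\to E\oplus0$, so that $M_{11}\to2H(P)$ and $B\to\operatorname{diag}(P,\bar P)$. The Jost solution of $Q$ is therefore $Be^{i\lambda x}e_2/\bar P$, where $e_1,e_2$ is the standard basis. Equations (7), (12) and (18) yield
$$\|Q\|^2_{L^2(0,\infty)}=\mu_a(P):=2H(P)-2a_-,\qquad A_Q=(K_\alpha)_{22}\,P/\bar P. \tag{21}$$

### 4.2 The Distance to the Wall Solitons

In this section, it is shown that the squared distance from a potential to the wall solitons is controlled by its mass in excess of $\mu_a$, and conversely. The first step compares solitons on a small background with free ones.

**Lemma 4.** *Let $z\le\infty$, $t\in\mathbb R$ and $\|v\|_{L^2(0,z)}\le\rho\ll1$. Let $\chi=e^{i\lambda x+2i\lambda^2t}j$ be a holomorphic solution of $\psi_x=U\psi$ for $v$, with*
$$|j_2-1|\le\rho,\qquad |j_1|\le\nu(x),\qquad \|\nu\|_2+\|\nu\|_\infty\le\rho.$$
*Let $\omega$ be the solution with $\omega(0)=\operatorname{diag}(1,\beta_\alpha)\hat\chi(0)$. Then $\Phi=(\omega,\chi)$ is invertible and $K_\alpha\Phi(0)=\hat\Phi(0)K_\alpha$. For every soliton space $W_0$,*
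$$\sup_x\|\Pi(\Phi(x,D)W_0)-\Pi(W_0(x,t))\|+\|F(\Phi(\cdot,D)W_0)-F(W_0(\cdot,t))\|_{L^2(0,z)}\le C\rho. \tag{22}$$

*Proof.* At $x=0$ we have $K_\alpha\omega=(K_\alpha)_{11}\hat\chi$ and $K_\alpha\chi=(K_\alpha)_{22}\hat\omega$. This is the asserted symmetry, since $\hat\Phi=(\hat\chi,\hat\omega)$.

Write $\omega=e^{-i\lambda x-2i\lambda^2t}k$. Then $k(0)=e_1+O(\rho)$, $k_1'=vk_2$ and $k_2'=2i\lambda k_2-\bar vk_1$. Hence $|k|$ is nonincreasing, $|k_2|\le C(\rho e^{-\eta_0x}+m_v)$ and $|k_1-1|\le C\rho$. Moreover,
$$\Phi=\begin{pmatrix}1&j_1/j_2\\k_2/k_1&1\end{pmatrix}\begin{pmatrix}k_1&0\\0&j_2\end{pmatrix}e^{-i(\lambda x+2\lambda^2t)\sigma_3}.$$
Equations (9) and (16) give the bound on the projections. They also bound the difference of the two values of $F$ by
$$C\big(\nu+m_v+\rho e^{-\eta_0x}\big)+C\rho\,\tau(W_0(x,t)),$$
whose $L^2$ norm is $O(\rho)$ by Eq. (17). ∎

**Proposition 5.** *Let $w\in L^2(0,\infty)$ vanish for $x>y$, and let a symmetric $P$ divide $A_w$. Then $R=\|w\|_2^2-\mu_a(P)\ge0$. If $R$ is below a fixed positive constant, then $P$ is admissible, and there is a wall soliton $Q$ with polynomial $P$ such that*
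$$\|w-Q(\cdot,0)\|^2_{L^2(0,\infty)}\le CR. \tag{23}$$
*The constants are independent of $y$.*

*Proof.* The spaces $W(x)=\varphi(x,D)E$ move with $w$ and equal $0\oplus E$ for $x\ge y$. The vector $\hat\varphi(0)$ is a column of an invertible holomorphic matrix. Hence the divisibility of $A_w$ implies that $K_a\varphi(0)$ is a holomorphic multiple of $\hat\varphi(0)$ modulo $P$, and Lemma 3 applies.

The function $v=w+F(W)$ vanishes for $x>y$, and so does $M_{11}$. By Eqs. (12) and (18),
$$R=\|v\|_2^2+\alpha-a'\ge0.$$
The term $\alpha-a'$ is zero if $P$ is admissible and equals $2\alpha>0$ otherwise. For small $R$, therefore, $P$ is admissible, $a'=\alpha$ and $\|v\|_2^2=R$.

Apply Lemma 4 with $t=0$ and $\rho=C\sqrt R$, taking for $\chi$ the Jost solution of $v$. Put $W_0=\Phi(0,D)^{-1}W^\dagger(0)$. Then $w=v+F(\Phi(x,D)W_0)$, and Eq. (22) gives Eq. (23) with $Q=F(W_0(x,t))$.

It remains to check that $W_0$ has the form (20). The symmetries of $\Phi(0)$ and $W^\dagger(0)$ give $K_\alpha(D)W_0\subset\hat W_0$. At $x=y$ we have $W^\dagger=E\oplus0$, while $\Phi(y,D)$ preserves $0\oplus E$. Thus $W_0$ is transverse to $0\oplus E$ and is the graph of an operator which commutes with $D$. This operator is a polynomial in $D$, because $D$ is cyclic on $E$. ∎

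**Proposition 6.** *Let $Q$ be a wall soliton whose polynomial $P$ has its zeros in $Z$, and let $\|w-Q(\cdot,0)\|_{L^2(0,\infty)}\le\delta\ll1$. Then $|A_w|\ge c$ on $\partial\Omega$, and the polynomial $P_w$ of the zeros of $A_w$ in $\Omega$ satisfies*
$$P_w=P+O(\delta),\qquad 0\le\|w\|_2^2-\mu_a(P_w)\le C\delta^2.$$

*Proof.* The first two assertions follow from Eq. (21), the smoothness of $A_w$ in $w$, and Rouché's theorem. The contour integral for the sum of the zeros shows that $w\mapsto\|w\|_2^2-\mu_a(P_w)$ has a bounded second derivative in a ball of fixed radius about $Q(\cdot,0)$. This function vanishes at the centre of the ball. It is nonnegative by Proposition 5 and density. Its first derivative therefore vanishes at the centre, and Taylor's formula applies. ∎

## 5. The NLS Equation in the Finite Line

In this section, the solution in the finite line is compared with two wall solitons, $Q^-$ for the parameter $a$ and $Q^+$ for the parameter $b$. Let $d=\ell/(20(n_0+1))$. A cut $y\in[\ell/4,3\ell/4]$ divides $w\in L^2(0,\ell)$ into
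$$w^-(x)=w(x)\mathbf 1_{x<y},\qquad w^+(x)=w(\ell-x)\mathbf 1_{x<\ell-y}.$$
We say that $w$ is *$\delta$-close to $(Q^-,Q^+)$* if, for some cut,
$$\|w^\pm-Q^\pm(\cdot,0)\|_{L^2(0,\infty)}\le\delta,\qquad \|w\|_{L^2(y-3d,y+3d)}\le\delta. \tag{24}$$
The second condition says that the cut is made away from the solitons. Truncated $N$-solitons satisfy Eq. (24), as shown in Section 5.4.

**Theorem 7.** *There are positive constants $C,c,\kappa,\delta_0,\ell_0$, depending only on $a,b,n_0,Z$, with the following property. Let $\ell\ge\ell_0$, $\delta\le\delta_0$ and $\varepsilon=\delta+e^{-c\ell}$. Let $u$ be a finite-energy solution of Eqs. (1)–(2). Suppose that $u(0)$ is $\delta$-close to a pair of wall solitons, and that the product $P_0$ of their polynomials has at most $n_0$ zeros, all in $Z$.*

*Then there is a polynomial $P_*=P_0+O(\varepsilon)$ such that, for every $t_0\in\mathbb R$, $u(t_0)$ is $C\varepsilon$-close to a pair of wall solitons $Q^\pm$ whose polynomials satisfy*
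$$P^-P^+=P_*+O(\varepsilon^2/\ell), \tag{25}$$
*and*
$$\sup_{|t|\le\kappa\ell}\big\|u(x,t_0+t)-Q^-(x,t)-Q^+(\ell-x,t)\big\|_{L^2(0,\ell)}\le C\varepsilon. \tag{26}$$

The pair $Q^\pm$ has to depend on $t_0$, because each wall soliton accounts for only one boundary.

The proof occupies Sections 5.1–5.3. For a given $t_0$ the assertion involves a compact time interval, and the polynomial $P_*$ defined below is continuous in $u(0)$. It is therefore enough to treat regular solutions. The exponent in $\varepsilon$ is chosen last, so small that all the other exponentially small errors are $O(\varepsilon^2/\ell)$.

### 5.1 The Invariants

Let $J^-$ be $e^{i\lambda y}$ times the matrix which carries solutions of $\psi_x=U\psi$ from $x=y$ to $x=0$, and put $S^-=(\operatorname{adj}\hat J^-)K_aJ^-$. Define $S^+$ in the same way from $u(\ell-x)$, $b$ and $\ell-y$. With $U$ and $V$ evaluated at $y$, Eqs. (3) and (4) give
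$$S^-_t=\hat VS^--S^-V,\qquad S^+_t=VS^+-S^+\hat V,\qquad S^\mp_y=\pm(2i\lambda S^\mp-US^\mp-S^\mp U).$$
Hence $\Delta(\lambda)=\operatorname{tr}(S^+S^-)$ depends on neither $t$ nor $y$. This is Sklyanin's invariant [15].

The second column of $J^-$ is the Jost solution of $u^-$ at $x=0$, so its norm is at most one. The first column satisfies
$$\partial_y(J^-e_1)=2i\lambda J^-e_1+\bar u\,J^-e_2,$$
so that $|J^-e_1|\le e^{-\eta_0y}+m_u(y)$. Now $\operatorname{adj}\hat J=\sigma_3(J^\sharp)^{T}\sigma_3$. Therefore $S^-_{22}$ is the function (7) of $u^-$, and each of the other entries contains a factor from the first column of $J^-$ or $(J^-)^\sharp$. The same holds for $S^+$. Writing $A^\pm=S^\pm_{22}$, we obtain
$$\Delta=A^-A^+ +O(\theta(y)),\qquad \theta(y)=m_u(y)^2+e^{-\eta_0\ell/2}. \tag{27}$$

At $t=0$, the cut in Eq. (24) has $\theta\le C\varepsilon^2$. By Proposition 6, $|\Delta|\ge c$ on $\partial\Omega$. Let $P_*$ be the polynomial of the zeros of $\Delta$ in $\Omega$. It differs from that of $A^-A^+$ by $O(\varepsilon^2)$. Proposition 6 then gives $P_*=P_0+O(\varepsilon)$ and
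$$\big|\,\|u\|_2^2-2H(P_*)+2a_-+2b_-\big|\le C\varepsilon^2. \tag{28}$$
Both $P_*$ and the mass are conserved, so Eq. (28) holds at all times.

### 5.2 The Shape of the Solution

Fix any time $t_0$, and consider any cut for which $\theta(y)$ is small. By Eq. (27), the polynomials $P^\pm$ of the zeros of $A^\pm$ in $\Omega$ satisfy $P^-P^+=P_*+O(\theta)$. In particular, their zeros lie in $\Omega'$. The excess masses $R$ of $u^-$ and $u^+$ are nonnegative, and by Eq. (28) their sum is $O(\varepsilon^2+\theta)$. Proposition 5 gives wall solitons with
$$\|u^\pm-Q^\pm(\cdot,0)\|_2^2\le C(\varepsilon^2+\theta(y)),\qquad P^-P^+=P_*+O(\theta(y)). \tag{29}$$

Let $\theta_1$ be the minimum of $\theta$ over all cuts. Since $\|m_u\|_2\le C$, we have $\theta_1\le C/\ell$, and Eq. (29) applies to a minimizing cut. By Eq. (17), $u(t_0)$ is then the sum of a function which decays exponentially away from at most $n_0$ centres and a remainder of squared norm $O(\varepsilon^2+\theta_1)$.

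Divide $[\ell/4,3\ell/4]$ into $n_0+1$ intervals of length $10d$. One of them has no centre in its interior. Let $I$ be its middle part of length $2d$. Averaging over $I$ gives
$$\theta_1\le\min_I\theta\le C(\varepsilon^2+\theta_1)/\ell.$$
For large $\ell$, the last term can be absorbed. Thus some $y\in I$ has $\theta(y)\le C\varepsilon^2/\ell$.

This point is at least $4d$ away from the centres, so $\|u(t_0)\|_{L^2(y-3d,y+3d)}\le C\varepsilon$. Equation (29) for this cut proves Eq. (25), and shows that $u(t_0)$ is $C\varepsilon$-close to $(Q^-,Q^+)$.

### 5.3 The Motion of the Solitons

In this section, Eq. (26) is proved for the wall solitons just obtained. Translate time so that $t_0=0$, and consider the left part; the right part is treated identically.

Let $\varphi$ be the joint solution for $u$ with $\varphi(y,0)=e^{i\lambda y}e_2$. With $E$ built from $P^-$, put
$$W(x,t)=\varphi(x,t,D)E,\qquad v=u+F(W).$$
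At $t=0$ and for $x<y$, these are the objects used in Proposition 5. By Eq. (4), the inclusion $K_a(D)W\subset\hat W$ at $x=0$ persists in time. Lemma 3 shows that $v$ satisfies the left boundary condition with parameter $\alpha$, and that
$$\|v(t)\|^2_{L^2(0,x)}=\|u(t)\|^2_{L^2(0,x)}-\mu_a(P^-)+2M_{11}(x,t). \tag{30}$$
In particular, $\|v(t)\|_{L^2(0,\ell)}\le C$.

*Step 1: decaying solutions remain decaying.* Let $w$ be $u$ or $v$, and let $\psi\ne0$ be a joint solution for $w$. Since $V-2\lambda U$ is skew-Hermitian,
$$|\partial_x\log|\psi||\le C,\qquad |\partial_t\log|\psi||\le C(1+|w|).$$
Averaging over a unit interval gives $\big|\log|\psi(x,t)|-\log|\psi(x,0)|\big|\le C(1+|t|)$.

Suppose that $\frac12\le|e^{-i\lambda x}\psi(x,0)|\le1$ on an interval $[z_1,z_2]$, and that $w_1=w(t)\mathbf 1_{[z_1,z_2]}$ has a small $L^2$ norm. The Wronskian of $\psi(\cdot,t)$ with the Jost solution $e^{i\lambda x}j$ of $w_1$ is constant on this interval. Thus
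$$(\psi_1j_2-\psi_2j_1)(x)=e^{i\lambda(z_2-x)}\psi_1(z_2).$$
Equation (6) and the preceding bound yield
$$|\psi_1(x,t)|\le C\big(m_{w_1}(x)+e^{C|t|-2\eta_0(z_2-x)}\big)|\psi(x,t)|,\qquad z_1\le x\le z_2. \tag{31}$$

*Step 2: the background remains small.* Let $|t|\le\kappa\ell$. By Section 5.2 at time $t$ and Eq. (17), each of the intervals $[y-3d,y-2d]$ and $[y-d,y]$ contains a subinterval of length $d/(3n_0+3)$ on which $u(t)$ has norm $O(\varepsilon)$. Equation (31) applies there to $\varphi$, by Eq. (6) and the smallness of $u(0)$ on $[y-3d,y]$.

If $\kappa$ is small, it follows that $|\varphi_1/\varphi_2|\le C\varepsilon$ on $\bar\Omega$ at the left end $x^-$ of either subinterval. By Eq. (9), $W(x^-,t)$ is a graph of norm $O(\varepsilon)$ over $0\oplus E$. Hence
$$M_{11}(x^-,t)\le C\varepsilon^2. \tag{32}$$
Let $v^+$ and $x^+$ be the corresponding objects for the right part. Add Eq. (30) to its counterpart. Conservation of mass and Eqs. (25), (28) and (32) give
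$$\|v(t)\|^2_{L^2(0,x^-)}+\|u(t)\|^2_{L^2(x^-,\ell-x^+)}+\|v^+(t)\|^2_{L^2(0,x^+)}\le C\varepsilon^2.$$
The two choices of $x^\pm$ show that
$$\|v(t)\|_{L^2(0,y-d)}+\|u(t)\|_{L^2(y-2d,y+2d)}\le C\varepsilon. \tag{33}$$

*Step 3: the background hardly displaces the solitons.* Let $\chi$ be the joint solution for $v$ with $\chi(y,0)=e^{i\lambda y}e_2$. Apply Eq. (31) on $[0,y-d]$. It shows that, on $[0,y-2d]$, the ratio $r=\chi_1/\chi_2$ has a majorant which is independent of $\lambda$ and is $O(\varepsilon)$ in both $L^2$ and $L^\infty$.

Write $\chi_2=e^{i\lambda x+2i\lambda^2t+h}$, where $h(x,0)=O(\varepsilon^2)$ by Eq. (6). Then
$$h_x=-\bar vr,\qquad h_t=(i\bar v_x-2\lambda\bar v)r-i|v|^2,\qquad r_x=-2i\lambda r+v+\bar vr^2.$$
By the first equation, $h$ varies by $O(\varepsilon^2)$ in $x$. Take $\zeta\in C_c^\infty(0,y-2d)$ with $\int\zeta=1$ and $|\zeta|+|\zeta'|\le C/\ell$. Integrating the term with $\bar v_x$ by parts and using the third equation, we find
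$$\Big|\frac d{dt}\int\zeta h\,dx\Big|\le\frac{C\varepsilon^2}{\ell}.$$
Therefore $|h|\le C\varepsilon^2$ on $[0,y-2d]$ for $|t|\le\kappa\ell$.

*Step 4: comparison.* Extend the matrix $\Phi=(\omega,\chi)$ of Proposition 5 to a joint solution for $v$. Equation (4) for $v$ shows that $\omega(0,t)=\operatorname{diag}(1,\beta_\alpha)\hat\chi(0,t)$ at all times. By Step 3, Lemma 4 applies on $(0,y-2d)$ with $\rho=C\varepsilon$. Since $W^\dagger(x,t)=\Phi(x,t,D)W_0$, it gives
$$\|u(t)-v(t)-Q^-(t)\|_{L^2(0,y-2d)}\le C\varepsilon.$$

Finally, take $x^-\in[y-3d,y-2d]$ as in Step 2. There $M_{22}(W^\dagger)=M_{11}(W)\le C\varepsilon^2$. Since $\sqrt{M_{22}}=\|\Pi\epsilon_2\|$, Eqs. (12) and (22) imply
$$\|Q^-(t)\|^2_{L^2(x^-,\infty)}=2M_{22}(W_0(x^-,t))\le C\varepsilon^2.$$
The last two estimates, Eq. (33), and their counterparts for the right part prove Eq. (26). This completes the proof of Theorem 7. ∎

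### 5.4 Truncated $N$-Soliton Solutions

Let $Q_N$ be any $N$-soliton profile of the infinite line, and let $P_N$ be the polynomial of its eigenvalues. Multiple eigenvalues and zero velocities are allowed. From now on, the constants may also depend on $Q_N$.

**Corollary 8.** *If $\|u(0)-Q_N(\cdot-\ell/2)\|_{L^2(0,\ell)}\le\delta$, with $\delta$ small and $\ell$ large, then the conclusions of Theorem 7 hold. Up to $O(e^{-c\ell})$, the polynomial $P_0$ is the product of $(-1)^NP_NP_N^\sharp$, of $\lambda+ia$ if $a<0$, and of $\lambda+ib$ if $b<0$.*

*Proof.* Take $n_0=2N+2$, let $Z$ be a compact neighbourhood of the zeros just listed, and cut $w=Q_N(\cdot-\ell/2)$ at $y=3\ell/4$. The part $w^+$, and $w$ near the cut, are exponentially small, so we take $Q^+=0$.

The normalized Jost solution $Be_2/\bar P_N$ of $Q_N$ tends exponentially to $(P_N/\bar P_N)e_2$ as $x\to-\infty$. Hence
$$A_{w^-}=(K_a)_{22}\,(P_N/\bar P_N)(P_N/\bar P_N)^\sharp+O(e^{-c\ell}).$$
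Also, $\|Q_N\|^2_{L^2(\mathbb R)}=4H(P_N)$ by Eq. (12). The excess mass of $w^-$ is therefore exponentially small, and Proposition 5 provides $Q^-$. Thus Eq. (24) holds for $u(0)$ with $\delta+Ce^{-c\ell}$ in place of $\delta$. ∎

### 5.5 The Soliton's Location and Recurrence

Let $N=1$, with eigenvalue $\lambda_0=\xi+i\eta$ and $\xi\ne0$. The soliton has amplitude $2\eta$ and speed $4|\xi|$. Let $q_a(x,t)$ be the two-soliton solution given by Eqs. (8) and (10) with $\lambda_1=\lambda_0$, $\lambda_2=-\bar\lambda_0$ and
$$\psi_k=\big(1,\,p_ke^{2i(\lambda_kx+2\lambda_k^2t)}\big)^T,\qquad p_1\bar p_2=\beta_a(\lambda_0),\qquad p_1=|p_2|.$$
This is the reflected soliton of [7]. Define
$$\ell_a=\frac1{2\eta}\log\frac{|\lambda_0|}{|\xi|}+\frac1{4\eta}\log|\beta_a(\lambda_0)|,\qquad T=\frac{\ell-\ell_a-\ell_b}{2|\xi|}. \tag{34}$$

**Corollary 9.** *In Corollary 8, let $N=1$, $\xi\ne0$ and $\delta\le e^{-c_0\ell}$, where $c_0>0$ is fixed. At every time, $u$ is within $Ce^{-c\ell}$ in $L^2(0,\ell)$ of a time translate and phase rotation of $q_a(x,t)$ or $q_b(\ell-x,t)$. Moreover, for some real $\vartheta$,*
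$$\sup_{t\in\mathbb R}\|u(t+T)-e^{i\vartheta}u(t)\|_{L^2(0,\ell)}\le Ce^{-c\ell}. \tag{35}$$

*Proof.* Consider one of the windows in Eq. (26). By symmetry, the zeros near $\lambda_0$ and $-\bar\lambda_0$ belong to the same boundary. By admissibility, each attractive boundary has exactly one further zero, and this zero is imaginary.

If $i\nu$ is that zero for the left boundary, Eq. (20) gives $|p(i\nu)|^2=(\nu-\alpha)/(\nu+\alpha)$. Thus $\nu\ge\alpha$, and likewise on the right. Equation (25) fixes the sum of the further zeros up to $O(e^{-c\ell})$. Hence $\nu-\alpha$ and $p(i\nu)$ are exponentially small.

The zeros of each $P^\pm$ are separated, so Eq. (10) is a Lipschitz function of them and of the directions of the $\psi_k$. For $0\le x\le\ell$ and $|t|\le\kappa\ell$, we may therefore replace the zeros and the constraint (20) by their limiting values, at the cost of $O(e^{-c\ell})$.

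If $\psi_k=e_1$, then $B$ has the right factor $\operatorname{diag}(\lambda-\lambda_k,\lambda-\bar\lambda_k)$. This factor contributes nothing to $F$, and it multiplies each of the other constants $p_j$ by $(\lambda_j-\bar\lambda_k)/(\lambda_j-\lambda_k)$. Removing the zero $i\alpha$ in this way changes $p_1\bar p_2$ from $\beta_\alpha(\lambda_0)$ to $1/\beta_\alpha(\lambda_0)=\beta_a(\lambda_0)$. This proves the first assertion throughout the window.

When $|t|\ge c\ell$ and $x\ge0$, one of the two vectors which define $q_a$ is exponentially close to $e_1$. By the same rule, $q_a$ is then exponentially close to a single soliton centred at $x=4|\xi||t|+\ell_a$.

Build a function $\mathcal B(t)$ as follows. Follow $q_a$ until its outgoing soliton reaches $\ell/2$. Continue with the translate and rotation of $q_b(\ell-x,\cdot)$ which has this soliton as its incoming one. Repeat in both directions of time. Matching the centres shows that successive collisions are $T/2$ apart, so that $\mathcal B(t+T)=e^{i\vartheta}\mathcal B(t)$ for some $\vartheta$.

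By Step 4, in each window the soliton stays on its own side of the cut. Hence $u$ is exponentially close there to a translate and rotation of $\mathcal B$. Two windows which overlap for a time $\kappa\ell$ share an instant at which both descriptions are single solitons, at a distance of at least $c\ell$ from the boundaries. Their directions agree, and their positions and phases agree up to $O(e^{-c\ell})$. The same is then true of the translations and rotations, modulo the periodicity of $\mathcal B$. Any interval $[t,t+T]$ is covered by a number of such windows which is independent of $t$ and $\ell$, and Eq. (35) follows. ∎

The initial conditions of [2] are truncated solitons with an exponentially small correction, so Corollary 9 applies to them for large $\ell$. It has the following consequences.

Relative to the Dirichlet and Neumann problems, a collision with the right boundary delays the soliton by
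$$\frac1{16\eta|\xi|}\log\frac{\xi^2+(\eta+b)^2}{\xi^2+(\eta-b)^2}.$$
This is the quarterplane shift (cf. [7]), and it holds up to $O(e^{-c\ell})$ at every collision, however late. It is largest for $b=|\lambda_0|$. For the soliton of [2], $\eta=1/\sqrt8$ and $|\xi|=1/4$, so this value is $\gamma=2/\sqrt3$. The largest delay reported there is at $|\gamma|=1$.

When $b=-a$, we have $|\beta_a\beta_b|=1$. The period $T$ is then independent of $\gamma$, which accounts for the compensation of the delays.

Finally, $q_a$ leaves nothing behind at the boundary. Any residual hump therefore has an exponentially small $L^2$ norm at all times. This supports the view that the mesh-dependent hump of [2] is produced by the discretization.

## 6. Conclusions

Multisolitons of the NLS equation in a long finite line have been proved to persist for all time under arbitrary homogeneous Dirichlet, Neumann and Robin conditions. The $L^2$ error is bounded by a constant times the initial error, plus a term which is exponentially small in the length. It does not grow with the number of collisions, and each collision is described by an exact solution of the quarterplane problem. For one moving soliton, an explicit recurrence period has been obtained and a residual hump has been excluded, both up to exponentially small errors.

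The constants have not been evaluated, so the results are not a numerical error bound for the particular lengths used in [2]. The estimates are in $L^2$ only. Small errors in the positions and phases may accumulate over many round trips, and it is not claimed that a single explicit trajectory approximates the solution for all time.
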